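\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}[1]{\C\mathrm{P}^{#1}}
\newcommand{\RP}[1]{\R\mathrm{P}^{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\ttau}{\tilde{\tau}}

\title{Lagrangian submanifolds and discs with two marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Gromov's proof \cite{gromov} that a closed Lagrangian submanifold $\Gamma \subset \C^m$ bounds a holomorphic disc follows the constant discs along a family of equations $\bar\partial u = \nu$, until $\nu$ is so large that no solution is left. The resulting moduli space would be a null-bordism of $\Gamma$ if it were compact. Floer theory deals with this kind of non-compactness by describing it precisely and building it into a chain complex. In some cases of interest one can avoid it instead, by imposing constraints at {\em two} boundary points of the disc. If the Maslov number of $\Gamma$ is large, only one bubble can form, and it can carry away only one of the constraints. The other constraint then excludes the limit for dimension reasons. This shows that the intersection form of $\Gamma$, and hence its homology, vanishes in a range of degrees (Proposition \ref{th:vanishing}).

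We use this observation to reprove the results of Seidel's paper \cite{seidel00} without Floer cohomology. Our principal aim is his theorem on projective space, whose entire proof is contained in sections \ref{sec:discs} and \ref{sec:cpn}. The last two sections obtain his other two applications from the same Proposition.

{\bf (a) Lagrangian submanifolds of $\CP{n}$.} If $L \subset \CP{n}$ is Lagrangian and $H^1(L;\Z/(2n+2))$ is annihilated by $2$, then this group is $\Z/2$ and $L$ has the mod $2$ cohomology of $\RP{n}$ (Theorem \ref{th:cpn}).

Seidel's proof compares the two-periodicity of Floer cohomology with Oh's computation of it \cite{oh96}. Biran and Cieliebak \cite{biran-cieliebak} introduced the circle bundle $\Gamma \subset \C^{n+1}$ over $L$, and Biran \cite{biran} combined Oh's spectral sequence for $\Gamma$ with the Gysin sequence. Biran and Cornea \cite{biran-cornea} use the action of quantum cohomology on the pearl complex. Refinements of these methods lead to stronger conclusions \cite{damian,konstantinov-smith}. Each of these arguments needs a chain complex, its invariance or its module structure, and a comparison with ordinary cohomology. In particular, each depends on gluing theorems.

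We keep the circle bundle and the Gysin sequence, and replace all the Floer theory by a count of the boundary points of one compact one-manifold. The analysis consists of the Sard--Smale theorem and Gromov compactness for the ordinary $\bar\partial$-operator on the closed disc. There is no gluing, no perturbation of the complex structure, and no transversality for non-constant holomorphic discs.

{\bf (b) Weighted homogeneous singularities.} The symplectic monodromy has infinite order if the sum of the weights differs from one (Theorem \ref{th:monodromy}). The reason is that a loop of Lagrangian spheres cannot change the grading (Proposition \ref{th:loops}). Besides Proposition \ref{th:vanishing}, this uses Fredholm theory on a disc with one puncture, but still no gluing.

{\bf (c) Symplectically knotted Lagrangian spheres.} Iterated Dehn twists produce infinitely many Lagrangian spheres which are isotopic smoothly but not as Lagrangian submanifolds (Theorem \ref{th:knotted}). We reduce this to the same statement about loops, by looking at a Lagrangian surgery from both of its sides. The exact case and that of $K3$ and Enriques surfaces, which need different versions of Floer theory in \cite{seidel00}, are covered by one argument.

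The conclusion of Proposition \ref{th:vanishing} is known for displaceable monotone Lagrangian submanifolds. It follows from Oh's spectral sequence, and Albers \cite[section 2]{albers} obtains it from Piunikhin--Salamon--Schwarz maps, which he also protects from bubbling by index estimates. Both proofs pass through the Floer complex, and our contribution is the direct argument. Its closest ancestor is Polterovich's use of Gromov's moduli space to bound the minimal Maslov number \cite{polterovich,alp}, which is already enough for part (a) of Theorem \ref{th:cpn}. In the second and third applications the geometric constructions, and the idea of detecting them by a change of grading, are Seidel's. Given Floer theory his deductions are short, and what we save there is the construction of that theory.

{\em Notation and conventions.} Symplectic manifolds are connected. Lagrangian submanifolds are closed, connected, and disjoint from the boundary. $\Aut(M,\omega)$ is the symplectic automorphism group, and $\Aut(M,\partial M,\omega)$ consists of those automorphisms which are the identity near $\partial M$. When no coefficients are shown, they are $\Z$. We write $D \subset \C$ for the closed unit disc, with coordinate $z = x+iy$.

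\section{Inhomogeneous discs}\label{sec:discs}

\subsection{The moduli space}

Let $\Gamma$ be an $m$-dimensional Lagrangian submanifold of $(X,\omega)$. There are two settings, of which only the first is needed for $\CP{n}$.

\begin{itemize}
\item[(I)] $X = \C^m$ and $J = i$. An {\em inhomogeneous term} is a smooth map $\nu: D \to \C^m$.
\item[(II)] $X$ is compact, and $J$ is a compatible almost complex structure without non-constant holomorphic spheres, for which $\partial X$ (possibly empty) is convex. An {\em inhomogeneous term} is a smooth family of vector fields $\nu(z,\cdot)$ on $X$, $z \in D$, which vanish near $\partial X$.
\end{itemize}

Consider the equation
\begin{equation}\label{eq:cr}
\partial_x u + J\partial_y u = \nu(z,u), \qquad u: (D,\partial D) \longrightarrow (X,\Gamma).
\end{equation}
Write $a(u) = \int u^*\omega$ for the area and $\mu(u)$ for the Maslov index. Both depend only on $[u] \in H_2(X,\Gamma)$. Taking the squared norm of \eqref{eq:cr} and integrating gives
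\begin{equation}\label{eq:energy}
\int_D |du|^2 = 2a(u) + \int_D |\nu(z,u)|^2.
\end{equation}
We call $\nu$ {\em unsolvable} if \eqref{eq:cr} has no solution with $a(u) \leq 0$. Given such a $\nu$, choose a path $(\nu_r)_{0 \leq r \leq 1}$ from $0$ to $\nu$, and set
\[
\MM = \{(r,u) \mid u \text{ solves \eqref{eq:cr} for } \nu_r, \text{ and } a(u) \leq 0\}.
\]
By \eqref{eq:energy}, the energy is bounded on $\MM$, and the solutions with $r = 0$ are the constant discs. These are regular, since their linearized operator is the standard $\bar\partial$ for the pair $(\C^m,\R^m)$. There are no solutions with $r = 1$. The maximum principle confines all solutions to a compact subset of the interior of $X$; in case (I) one applies it after subtracting from $u$ the solution of $2\bar\partial v = \nu_r$ given by the Cauchy integral.

We use two standard facts \cite{gromov,alp,mcduff-salamon}. The first is the Sard--Smale theorem together with Riemann--Roch. The second is Gromov compactness \cite{frauenfelder} for the graphs of the solutions, in the absence of holomorphic spheres.

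\begin{itemize}
\item[(T)] For a generic path, $\MM$ is a smooth manifold whose dimension near $(r,u)$ is $m+1+\mu(u)$. Its boundary is the space $\Gamma$ of constant discs at $r = 0$.
\item[(C)] Every sequence $(r_k,u_k)$ in $\MM$ has a subsequence which converges to some $(r,u) \in \MM$, smoothly on compact subsets of $D \setminus Z$, where $Z \subset \partial D$ is finite. For large $k$, the class $[u_k]-[u]$ is a sum of at least $|Z|$ classes of non-constant $J$-holomorphic discs with boundary on $\Gamma$.
\end{itemize}

\subsection{The basic result}

\begin{prop}\label{th:vanishing}
Assume that there is an unsolvable inhomogeneous term, and that every non-constant $J$-holomorphic disc with boundary on $\Gamma$ has Maslov index at least $N>0$. Then
\[
H_i(\Gamma;\Z/2) = 0 \quad \text{for } m+2-N \leq i \leq N-2.
\]
\end{prop}

\begin{proof}
We may assume that $0 \leq i \leq m$. Set $j = m-i$, so that the condition on $i$ reads $i,j \leq N-2$. Let $\MM_0$ and $\MM_-$ be the parts of $\MM$ where $\mu = 0$ and $\mu \leq -N$, respectively. By (T), every component of $\MM_-$ has dimension at most
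\begin{equation}\label{eq:small}
m+1-N < \min(i,j).
\end{equation}
Moreover, $\MM$ has no points with $\mu \leq -2N$, because $m+1-2N<0$. If one applies (C) to a sequence in $\MM_0$, the limit has $\mu(u) \leq -N|Z|$. Hence either $Z$ is empty, or $Z$ is a single point and the limit lies in $\MM_-$.

Take any two mod $2$ homology classes of $\Gamma$ of degrees $i$ and $j$. Represent them by smooth maps $f: A \to \Gamma$ and $f': B \to \Gamma$ of closed manifolds \cite{thom}, in general position with respect to the evaluation maps $u \mapsto u(\pm 1)$. By \eqref{eq:small}, general position implies that
\begin{equation}\label{eq:miss}
u(1) \notin f(A) \quad\text{and}\quad u(-1) \notin f'(B) \qquad \text{for all } (r,u) \in \MM_-.
\end{equation}
It also implies that
\[
\mathcal{W} = \{(r,u,p,q) \in \MM_0 \times A \times B \mid u(1) = f(p),\; u(-1) = f'(q)\}
\]
is a manifold of dimension $(m+1)+i+j-2m = 1$. Its boundary comes from the constant discs, and is the set of pairs $(p,q)$ with $f(p) = f'(q)$.

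The manifold $\mathcal{W}$ is compact. Indeed, suppose that a sequence in it develops a bubble. Then the limit $(r,u)$ lies in $\MM_-$, and at least one of the points $\pm 1$ is not in $Z$. The constraint at that point passes to the limit, which contradicts \eqref{eq:miss}.

A compact one-manifold has an even number of boundary points. Thus the intersection pairing $H_i(\Gamma;\Z/2) \times H_j(\Gamma;\Z/2) \to \Z/2$ is zero. By Poincar\'e duality, so is $H_i(\Gamma;\Z/2)$.
\end{proof}

In effect, $\MM_0$ moves the diagonal of $\Gamma \times \Gamma$ into a set $(K \times \Gamma) \cup (\Gamma \times K)$, with $K$ of small dimension. Deducing the vanishing of homology from such a decomposition of the diagonal is a familiar device in algebraic geometry \cite{bloch-srinivas}.

\section{Lagrangian submanifolds of $\CP{n}$}\label{sec:cpn}

\begin{theorem}[Seidel {\cite[Theorem 3.1]{seidel00}}]\label{th:cpn}
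Let $L \subset \CP{n}$ be a Lagrangian submanifold, and $G = H^1(L;\Z/(2n+2))$. Then
\begin{itemize}
\item[(a)] $G \neq 0$;
\item[(b)] $G$ is not isomorphic to $(\Z/2)^g$ with $g \geq 2$;
\item[(c)] if $G \cong \Z/2$, then $H^i(L;\Z/2) \cong \Z/2$ for $0 \leq i \leq n$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $G \cong (\Z/2)^g$ for some $g \geq 0$. Since $G = \mathrm{Hom}(H_1(L),\Z/(2n+2))$, it follows that $H_1(L)$ is finite, so that $n \geq 2$, and that $H^1(L;\Z/2) \cong (\Z/2)^g$. We must show that $g = 1$ and that all the mod $2$ Betti numbers are one.

Let $\Gamma \subset S^{2n+1}$ be the preimage of $L$ under the Hopf map. This is a Lagrangian submanifold of $\C^{n+1}$, of dimension $m = n+1$. Any constant $\nu$ with $|\nu|>2$ is unsolvable, because a solution of \eqref{eq:cr} would satisfy
\[
\pi|\nu| = \Big|\int_D (\partial_x u + i\partial_y u)\,dx\,dy\Big| = \Big|\int_{\partial D} u\,dz\Big| \leq 2\pi.
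\]
Regard $a$ and $\mu$ as homomorphisms on $H_2(\C^{n+1},\Gamma) = H_1(\Gamma)$. The Hopf fibre $\gamma$ has $a(\gamma) = \pi$. It has $\mu(\gamma) = 2n+2$, since the tangent spaces of $\Gamma$ along it are $e^{2\pi i t}T_p\Gamma$. The quotient $H_1(\Gamma)/\Z\gamma = H_1(L)$ is finite, so $\mu$ is a positive multiple of $a$. In particular, non-constant holomorphic discs have $\mu>0$. Furthermore, the reduction of $\mu$ modulo $2n+2$ vanishes on $\gamma$, and therefore defines an element of $G$.

If $g = 0$, then $\mu$ is divisible by $2n+2$. Proposition \ref{th:vanishing} with $N = 2n+2$ gives $H_0(\Gamma;\Z/2) = 0$, which is absurd. Hence $g \geq 1$. Since $2G = 0$, $\mu$ is still divisible by $n+1$, and the Proposition with $N = n+1$ gives
\begin{equation}\label{eq:gap}
H^i(\Gamma;\Z/2) = 0 \quad \text{for } 2 \leq i \leq n-1.
\end{equation}

The rest is topology. If $n = 2$, then $L$ is a surface with finite nonzero $H_1$, hence is $\RP{2}$. So let $n \geq 3$, and write $H^j = H^j(L;\Z/2)$. The class $\mu/(n+1) \in H^1(\Gamma)$ has the value $2$ on the fibre. By the integral Gysin sequence, the Euler class $e \in H^2(L)$ of $\Gamma \to L$ satisfies $2e = 0$ (compare \cite[section 2]{konstantinov-smith}). Thus $e$ is the Bockstein of some $w \in H^1$, and its mod $2$ reduction is $w^2$. The mod $2$ Gysin sequence reads
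\[
H^{j+1}(\Gamma;\Z/2) \longrightarrow H^j \xrightarrow{\;w^2\;} H^{j+2} \longrightarrow H^{j+2}(\Gamma;\Z/2).
\]
For $1 \leq j \leq n-2$, \eqref{eq:gap} shows that $w^2: H^j \to H^{j+2}$ is injective and that $w^2: H^{j-1} \to H^{j+1}$ is onto. Consequently $w: H^j \to H^{j+1}$ is bijective, and
\[
(\Z/2)^g \cong H^1 \cong H^2 \cong \dots \cong H^{n-1}.
\]
But $H^2 = w^2 H^0$ has dimension at most one. Therefore $g = 1$, and all these groups are $\Z/2$.
\end{proof}

\begin{remark}
The proof also gives the ring structure. It shows that $w^j$ generates $H^j$ for $j<n$, and then $w^n \neq 0$ by Poincar\'e duality. For $2H_1(L) = 0$ this is a result of \cite{biran,biran-cornea}.
\end{remark}

\section{Loops of Lagrangian submanifolds}\label{sec:loops}

\subsection{Gradings}

From now on, $(M^{2n},\omega)$ is a compact symplectic manifold with $n \geq 2$ and $2c_1(M) = 0$. We assume that {\em either $[\omega] = 0$ and $M$ has contact type boundary, or $M$ is closed and four-dimensional.}

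We recall the notion of grading, due to Kontsevich \cite{kontsevich} and Seidel \cite{seidel00}. Let $\LL \to M$ be the bundle of Lagrangian Grassmannians. The condition $2c_1 = 0$ means that there is a {\em phase map} $\alpha: \LL \to \R/\Z$, that is, a map which represents the Maslov class on each fibre. Fix one. A grading of a Lagrangian submanifold $L$ is a lift $\tL: L \to \R$ of $x \mapsto \alpha(T_xL)$. If $H^1(L) = 0$, gradings exist and any two differ by an integer. A grading of an automorphism $\phi$ is a lift $\tphi: \LL \to \R$ of $\alpha \circ D\phi - \alpha$. Graded automorphisms form a group, which acts on graded Lagrangian submanifolds by
\[
\tphi(\tL)(\phi(x)) = \tL(x) + \tphi(T_xL).
\]
Gradings can be carried along isotopies in a unique way. We write $\simeq$ for Lagrangian isotopy, graded or not according to the objects involved. If $H^1(L) = 0$, any Lagrangian isotopy of $L$ is induced by a Hamiltonian which vanishes near $\partial M$.

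\begin{prop}\label{th:loops}
If $H^1(L) = 0$ and $\tL \simeq \tL+k$, then $k = 0$.
\end{prop}

We will turn a loop with $k \neq 0$ into an unsolvable inhomogeneous term. The cut-off equations used for this are like those in \cite{oh97,albers}.

\begin{proof}
First choose $J$ as in (II), with no non-constant discs on $L$ either. In the exact case, Stokes' theorem excludes both spheres and discs. In the four-dimensional case, $c_1$ and $\mu$ vanish on spheres and discs. Hence somewhere injective ones have expected dimension $-2$ and $-1$, respectively, and a generic $J$ has none. This suffices, because any non-constant sphere covers a somewhere injective one, and by Lazzarini's theorem \cite{lazzarini} the existence of a non-constant disc on $L$ implies that of a somewhere injective one. This choice of $J$ is also made in \cite{seidel00}, but here it will never be varied.

Suppose that $k \neq 0$. Fix $\tL' \simeq \tL$ with $L'$ transverse to $L$. For every $q \in \Z$ there is a Hamiltonian $H_t$, with vector field $Y_t$, whose flow $(\phi_t)_{0 \leq t \leq 1}$ carries $\tL$ to $\tL'+qk$. Take a monotone function $\rho$ with $\rho(s) = 0$ for $s \leq 0$ and $\rho(s) = 1$ for $s \geq 1$. On $S = \R \times [0,1]$ consider
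\begin{equation}\label{eq:strip}
\partial_s u + J(\partial_t u - \rho(s)Y_t(u)) = \eta(s,t,u), \qquad u(\partial S) \subset L, \qquad \int_S |\partial_s u|^2 < \infty.
\end{equation}
Here $\eta$ is a family of vector fields, supported in $0 \leq s \leq 1$ and away from $\partial M$. A solution has a removable singularity at $s = -\infty$. As $s \to +\infty$ it converges to a trajectory of $Y$ ending at some $y \in L \cap L'$, and the linearized operator is Fredholm \cite{floer}.

To find the index, apply $\phi_{\rho(s)}\phi_{\rho(s)t}^{-1}$ to $u(s,t)$. The result is a disc with one boundary puncture, asymptotic to $y$, whose boundary lies first on $L$ and then on the moving submanifold $\phi_{\rho(s)}(L)$. The tangent spaces of these submanifolds form a path in $\LL$ from $T_yL$ to $T_yL'$, along which $\alpha$ increases by $\tL'(y)+qk-\tL(y)$. The index formula \cite[section 11]{seidel08} closes up this path inside $\LL_y$, in a way which depends only on its endpoints, and gives $n$ plus the Maslov index of the resulting loop. That Maslov index is the degree of $\alpha$ on the loop. Hence the index of $u$ is $qk+c(y)$, where $c(y)$ depends only on $y$.

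Since $L \cap L'$ is finite, we can fix $q$ so that all these indices are negative. The term $\eta$ can be varied freely along an open part of the graph of any solution, so for generic $\eta$ all solutions are regular. Then \eqref{eq:strip} has no solution.

Now replace $\rho$ by $\rho_R(s) = \rho(s)\rho(R-s)$, with $R \geq 2$. Under a conformal identification $S \cong D \setminus \{\pm 1\}$, the new equation is \eqref{eq:cr} for some inhomogeneous term $\nu_R$. The computation which gave \eqref{eq:energy}, followed by an integration by parts in $s$, shows that its solutions satisfy
\[
\int_S |\partial_s u|^2 \leq 2a(u) + \sup|\eta|^2 + 4\sup|H|.
\]
Suppose that there were solutions with $a(u) \leq 0$ for arbitrarily large $R$. Their energy is bounded and there are no bubbles, so a subsequence would converge on compact subsets of $S$ to a solution of \eqref{eq:strip}. Therefore $\nu_R$ is unsolvable for large $R$. Proposition \ref{th:vanishing} now applies with any $N$, and yields the contradiction $H_0(L;\Z/2) = 0$.
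\end{proof}

The following consequence contains Seidel's criterion for automorphisms which come from a circle action on the boundary \cite[section 4]{seidel00}.

\begin{cor}\label{th:order}
Assume that $M$ contains a Lagrangian submanifold $L$ with $H^1(L) = 0$. Let $(h_t)_{0 \leq t \leq 1}$ be a path in $\Aut(M,\omega)$ from the identity to an element $h_1 \in \Aut(M,\partial M,\omega)$. Let $\Lambda \in \LL$ lie over a point of $\partial M$. If the loop $t \mapsto \alpha(Dh_t(\Lambda))$ has degree $\delta \neq 0$, then $h_1$ has infinite order in $\pi_0(\Aut(M,\partial M,\omega))$.
\end{cor}

\begin{proof}
Suppose that $[h_1^d]$ is trivial for some $d \geq 1$. Extend the path by $h_{t+1} = h_th_1$, and close up $(h_t)_{0 \leq t \leq d}$ inside $\Aut(M,\partial M,\omega)$. The degree of $\alpha$ on the orbit of $\Lambda$ under this loop is $d\delta$. Since $\LL$ is connected, the same holds for the orbit of $T_xL$. Hence $\tL \simeq \tL+d\delta$, contrary to Proposition \ref{th:loops}.
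\end{proof}

\subsection{Weighted homogeneous polynomials}

Let $\beta_0,\dots,\beta_n,\beta$ be positive integers, and $\sigma_t = \mathrm{diag}(e^{2\pi i\beta_0t},\dots,e^{2\pi i\beta_nt})$. Let $p \in \C[x_0,\dots,x_n]$ have an isolated critical point at the origin and satisfy $p \circ \sigma_t = e^{2\pi i\beta t}p$. Its weights are the numbers $\beta_j/\beta$. Take a radial cutoff function $\kappa$, equal to $1$ for $|x| \leq 1/3$ and to $0$ for $|x| \geq 2/3$, and set
\[
F_z = \{x \in \C^{n+1} \mid |x| \leq 1,\; p(x) = \kappa(x)z\}.
\]
For small $z \neq 0$ this is a symplectic submanifold, since the equation is holomorphic for $|x| \leq 1/3$ and is $C^1$-close to the regular equation $p = 0$ elsewhere. The Milnor fibre $M = F_{z_0}$ is exact and has contact type boundary. Symplectic parallel transport gives maps $P_t: M \to F_{e^{2\pi it}z_0}$ which are the identity near the boundary. The symplectic monodromy is $f = P_1$.

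\begin{theorem}[Seidel {\cite[section 4]{seidel00}}]\label{th:monodromy}
If $n \geq 2$ and $\sum_j \beta_j \neq \beta$, then $f$ has infinite order in $\pi_0(\Aut(M,\partial M,\omega))$.
\end{theorem}

\begin{proof}
We recall why $M$ contains a Lagrangian sphere. For a small linear form $\lambda$ and small $z$, consider the zero set of $p+\kappa\cdot(\lambda-z)$ in the unit ball. As before, it is a symplectic submanifold unless $z$ is a critical value of $p+\lambda$. The exceptional pairs $(z,\lambda)$ form a complex hypersurface. Its complement is connected, so parallel transport identifies all the smooth members of the family with $M$. For generic $\lambda$, the function $p+\lambda$ has a nondegenerate critical point near the origin. Its vanishing cycle \cite[section 16]{seidel08} is a Lagrangian sphere in a nearby smooth member.

The differential of $p-\kappa z_0$ identifies the symplectic normal space of $M$ at $x$ with $\C$. Let $\ell_x$ be the line corresponding to $\R$. For $\Lambda \in \LL_x$, the subspace $\Lambda \oplus \ell_x \subset \C^{n+1}$ is Lagrangian, and $e^{2\pi i\alpha(\Lambda)} = \det^2(\Lambda \oplus \ell_x)$ defines a phase map on $M$. Near the boundary, where $M$ agrees with $p^{-1}(0)$, homogeneity gives
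\[
\sigma_t(\Lambda) \oplus \ell_{\sigma_t(x)} = \sigma_t(\Lambda \oplus e^{-2\pi i\beta t}\ell_x),
\]
and therefore
\begin{equation}\label{eq:weights}
\deg\big(t \mapsto \alpha(\sigma_t(\Lambda))\big) = 2\Big(\sum_j \beta_j - \beta\Big).
\end{equation}
Now $\sigma_t$ maps $M$ to $F_{e^{2\pi i\beta t}z_0}$. Hence $h_t = P_{\beta t}^{-1}\sigma_t$ is a path in $\Aut(M,\omega)$ from the identity to $f^{-\beta}$, which agrees with $\sigma_t$ near the boundary. Corollary \ref{th:order} completes the proof.
\end{proof}

\section{Knotted Lagrangian spheres}

\subsection{Twists and surgery}

In this section $\sigma_t$ denotes the geodesic flow on $T^*S^n \setminus S^n$, normalized to have period one. Take a non-increasing function $\psi$ which equals $1/2$ near $0$ and vanishes beyond some small radius. The model Dehn twist is $\xi \mapsto \sigma_{\psi(|\xi|)}(\xi)$, extended by the antipodal map on the zero-section. Given a Lagrangian embedding $l: S^n \to M$ with image $L$, one transplants the model to a Weinstein neighbourhood $U$ of $L$ and obtains the twist $\tau_l$.

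Since $U$ is simply connected and $\partial U$ is connected, $\tau_l$ has a unique grading $\ttau_l$ which is zero over $M \setminus U$. For fixed $l$ the remaining choices can be deformed into each other, so $\ttau_l$ is well-defined up to graded isotopy. We make no claim that it is independent of the parametrization of $L$.

Let $L,L'$ be Lagrangian spheres which meet transversally in one point. Take a Darboux chart at that point in which $L = \R^n$ and $L' = i\R^n$. Lagrangian surgery \cite{polterovich-surgery} replaces the double point by a small handle $\bigcup_t \gamma(t)S^{n-1}$, where $\gamma$ rounds off the corner of a quadrant in $\C$. Opposite quadrants give the same handle, so there are two surgeries. They are exchanged when the roles of $L$ and $L'$ are reversed. Neither depends on the chart, up to an isotopy near the double point, because the space of germs of such charts deformation retracts onto $O(n)$.

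The next Lemma is a graded form of an observation from \cite[Appendix]{seidel99}. If $\Sigma$ is one of the surgeries, we write $\Sigma(\tL)$ for its grading which agrees with $\tL$ on the part coming from $L$, and similarly $\Sigma(\tL')$.

\begin{lemma}\label{th:surgery}
One of the two surgeries $\Sigma$ satisfies
\[
\ttau_l(\tL') \simeq \Sigma(\tL'), \qquad \ttau_{l'}^{-1}(\tL) \simeq \Sigma(\tL)
\]
for all parametrizations $l,l'$ and all gradings of $L,L'$. For twists with small support, the isotopies stay close to $L \cup L'$.
\end{lemma}

\begin{proof}
Choose $U$ so that $L' \cap U$ is the cotangent fibre over a point $x$. For a unit vector $v \in T_xS^n$, let $c_v$ be the geodesic with $\dot c_v(0) = v$. The map $(v,\theta,r) \mapsto r\dot c_v(\theta)$ turns embedded curves in the half-strip $0 \leq \theta \leq \pi$, $r \geq 0$ into Lagrangian submanifolds of $T^*S^n$, as long as they avoid the corners. A curve may also start at the corner $(\pi,0)$ with a straight segment, which sweeps out a smooth disc through $-x$.

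The submanifold $\tau_l(L') \cap U$ comes from the curve $\theta = 2\pi\psi(r)$. Keeping its far end fixed, deform this curve into one which runs from $(\pi,0)$ along $r = 0$, rounds off the corner $(0,0)$, and continues along $\theta = 0$. The outcome is a surgery $\Sigma$, in the chart given by normal coordinates at $x$. The isotopy is stationary on $L' \setminus U$, where the grading is $\tL'$. This proves the first formula. For the second, note that inverting the twist switches to the other quadrant, and that reversing the roles of the spheres switches back.
\end{proof}

\begin{lemma}\label{th:equal}
Let $L,L'$ be as above, and let $\tphi$ be a graded automorphism with $\tphi(\tL) \simeq \tL+a$ and $\tphi(\tL') \simeq \tL'+b$. Then $a = b$.
\end{lemma}

\begin{proof}
A Hamiltonian deformation of $\tphi$ does not change its action on graded isotopy classes, so we may arrange that $\phi(L) = L$. Then $\tphi\ttau_l\tphi^{-1} = \ttau_{\phi \circ l}$ is the twist along another parametrization of $L$. By Lemma \ref{th:surgery},
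\[
\tphi(\Sigma(\tL')) \simeq \tphi\ttau_l(\tL') = \ttau_{\phi \circ l}\tphi(\tL') \simeq \ttau_{\phi \circ l}(\tL')+b \simeq \Sigma(\tL')+b.
\]
Arranging instead that $\phi(L') = L'$, and using $\ttau_{l'}^{-1}$, one finds that $\tphi(\Sigma(\tL)) \simeq \Sigma(\tL)+a$. The two gradings of the sphere $\Sigma$ differ by a constant. Hence $\Sigma(\tL)+a \simeq \Sigma(\tL)+b$, and Proposition \ref{th:loops} gives $a = b$.
\end{proof}

\subsection{The construction}

An $(A_k)$-configuration is a sequence of $k$ Lagrangian spheres in which neighbours meet transversally in one point, and other pairs are disjoint. We write $\tau_j$ for the twist along $L_j$. Recall the standing assumptions on $M$ from the beginning of section \ref{sec:loops}; they allow $K3$ and Enriques surfaces.

\begin{theorem}[Seidel {\cite[section 5]{seidel00}}]\label{th:knotted}
Consider one of the following situations.
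\begin{itemize}
\item[(a)] $n$ is even, $(L_0,L_1,L_2)$ is an $(A_3)$-configuration in $M$, and $h = \tau_2^2$.
\item[(b)] $n \geq 5$ is odd, $(L_0,L_1,L_2,L_3)$ is an $(A_4)$-configuration in $M$, and $h = g^2$ with $g = (\tau_2\tau_3)^3$.
\end{itemize}
Then the spheres $h^k(L_1)$, $k \in \Z$, lie in one smooth isotopy class and in pairwise different Lagrangian isotopy classes.
\end{theorem}

Let $\tilde h$ be the corresponding product of graded twists. Its effect on $\tL_2$ is computed exactly in \cite{seidel00}. We need only the following.

\begin{lemma}\label{th:shift}
In both situations, $\tilde h(\tL_2) \simeq \tL_2+d$ for some $d \neq 0$.
\end{lemma}

\begin{proof}
(a) On the neighbourhood $U$ of $L_2$, the maps $\xi \mapsto \sigma_{t(2\psi(|\xi|)-1)}(\xi)$ form a symplectic isotopy from the identity to $\tau_2^2$. It is stationary near $L_2$ and equals $\sigma_{-t}$ near $\partial U$. Hence, up to sign, $d$ is the degree of $\alpha$ along an orbit $t \mapsto D\sigma_t(\Lambda)$. This degree can be computed with any phase map on $T^*S^n \setminus S^n$, because that space has $H^1 = 0$. The map
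\[
T_q^*S^n \ni \xi \longmapsto |\xi|^{1/2}q + i|\xi|^{-1/2}\xi
\]
identifies it symplectically with the punctured cone $x_0^2+\dots+x_n^2 = 0$, and turns $\sigma_t$ into multiplication by $e^{-2\pi it}$. By \eqref{eq:weights} with $\beta_j = 1$ and $\beta = 2$, we have $|d| = 2(n-1)$.

(b) We work inside a regular neighbourhood $V$ of $L_2 \cup L_3$. Lemma \ref{th:surgery} gives $\tau_2\tau_3(L_2) \simeq L_3$ and $\tau_3\tau_2(L_3) \simeq L_2$. Therefore
\[
g(L_2) \simeq \tau_2\tau_3\tau_2\tau_3(L_3) = \tau_2\tau_3\tau_2(L_3) \simeq \tau_2(L_2) = L_2.
\]
Thus $\tilde g(\tL_2) \simeq \tL_2+d'$ for some $d'$, and $d = 2d'$. We claim that $d'$ is odd.

Since $V$ is simply connected, $\LL|V$ has only one connected double cover. So the cover defined by lifting $\alpha$ to $\R/2\Z$ is the space of oriented Lagrangian subspaces. In this way gradings induce orientations, and adding $1$ reverses the orientation. The graded twists respect this correspondence, because the two lifts of $D\tau_j$ to the double cover agree over $\partial V$. It follows that $g_*[L_2] = (-1)^{d'}[L_2]$ in $H_n(V) = \Z^2$. On the other hand, $n$ is odd, so by the Picard--Lefschetz formula the two twists act on $H_n(V)$, in a suitable basis, as
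$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
The cube of their product is $-1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:knotted}]
For the symplectic statement it is enough to show that $h^k(L_1) \simeq L_1$ implies $k = 0$. Such an isotopy gives $\tilde h^k(\tL_1) \simeq \tL_1+a$ for some $a$. The twists can be supported away from $L_0$, so $\tilde h^k$ fixes $\tL_0$. By Lemma \ref{th:shift} it shifts $\tL_2$ by $kd$. Applying Lemma \ref{th:equal} to $(L_0,L_1)$ and to $(L_1,L_2)$, we obtain $0 = a = kd$.

The smooth statement is proved as in \cite{seidel00}. For $n = 2$, the square of a Dehn twist is smoothly isotopic to the identity \cite[Lemma 6.3]{seidel99}. For $n \geq 4$, let $V'$ be a regular neighbourhood of the whole configuration, containing the supports of the twists. It is $(n-1)$-connected, and $h$ acts trivially on $H_n(V')$. Indeed, in case (a) $\tau_2$ acts as a reflection. In case (b), $H_n(V')$ is the direct sum of the unimodular span of $[L_2],[L_3]$ and its orthogonal complement, on which $g$ acts by $-1$ and $1$, respectively. By the Hurewicz theorem, the embeddings $h^k|L_1$ are all homotopic in $V'$. Haefliger's theorem \cite{haefliger} says that for $n \geq 4$, homotopic embeddings of $S^n$ into a two-connected $2n$-manifold are smoothly isotopic.
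\end{proof}

\begin{thebibliography}{99}

\bibitem{albers} P.~Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008); arXiv:math/0512037.

\bibitem{alp} M.~Audin, F.~Lalonde, and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, Chapter X.

\bibitem{biran} P.~Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. \textbf{16} (2006), 279--326.

\bibitem{biran-cieliebak} P.~Biran and K.~Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. \textbf{76} (2001), 712--753.

\bibitem{biran-cornea} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem{bloch-srinivas} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

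\bibitem{damian} M.~Damian, \emph{Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds}, Comment. Math. Helv. \textbf{87} (2012), 433--462.

\bibitem{floer} A.~Floer, \emph{The unregularized gradient flow of the symplectic action}, Comm. Pure Appl. Math. \textbf{41} (1988), 775--813.

\bibitem{frauenfelder} U.~Frauenfelder, \emph{Gromov convergence of pseudoholomorphic disks}, J. Fixed Point Theory Appl. \textbf{3} (2008), 215--271.

\bibitem{gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{haefliger} A.~Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1962), 47--82.

\bibitem{konstantinov-smith} M.~Konstantinov and J.~Smith, \emph{Monotone Lagrangians in $\CP{n}$ of minimal Maslov number $n+1$}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021); arXiv:1810.00833.

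\bibitem{kontsevich} M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

\bibitem{lazzarini} L.~Lazzarini, \emph{Existence of a somewhere injective pseudo-holomorphic disc}, Geom. Funct. Anal. \textbf{10} (2000), 829--862.

\bibitem{mcduff-salamon} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{oh96} Y.-G.~Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996), 305--346.

\bibitem{oh97} Y.-G.~Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. \textbf{4} (1997), 895--905.

\bibitem{polterovich} L.~Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles}, Math. Z. \textbf{207} (1991), 217--222.

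\bibitem{polterovich-surgery} L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

\bibitem{seidel99} P.~Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. \textbf{52} (1999), 145--171; arXiv:math/9803083.

\bibitem{seidel00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149; arXiv:math/9903049.

\bibitem{seidel08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
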